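\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\def\cS{{\mathcal S}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\rank{\textsf{rank}}
\def\frank{\textsf{f-rank}}
\def\crank{\textsf{c-rank}}
\def\LPentropy{{\textsf{LP}^{entropy}}}
\def\ov{\textsf{ov}}
\def\full{\textsf{full}}
\def\es{\emptyset}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{{\em Copy rank} - an abstraction of non-Shannon entropy arguments,\\ and a stronger barrier for LCCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Katz--Trevisan (KT) bound says that a $q$-query Locally Correctable Code (LCC) of length $n$, over any alphabet, has dimension $\tilde O(n^{1-1/(q-1)})$. Dvir, Gopi, Gu and Wigderson showed that arguments which exhibit a small spanning set cannot improve it polynomially, and they proposed entropy as a way around this barrier.

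We extend the barrier, with only a constant factor loss, to entropy arguments that use {\em non-Shannon} information inequalities. An argument may apply the copy lemma of Zhang and Yeung, random hashing, conditioning and the Ahlswede--K\"orner lemma any number of times. It may also use, at any stage, all valid information inequalities on $o(\log n)$ variables, whether or not they are known today. No such argument improves the KT bound by a polynomial factor, for any $q\ge 3$. The proof builds a locally correctable matroid of high rank that can be glued to copies of itself indefinitely.

The limit on the number of variables cannot be relaxed much without constructing codes: with inequalities on $O(q\log n)$ variables, the same method computes the true optimal dimension. Whether actual codes meet the KT bound remains open.
\end{abstract}

\section{Introduction}

We first recall Locally Correctable Codes, spanoids, and the barrier that this paper strengthens. We then describe the entropy arguments that might get around it, and define a rank measure that captures their power. After stating our results about this measure, we relate them to earlier work and outline the proof. Logarithms are in base 2.

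\subsection{Locally Correctable Codes and spanoids}

The following notions are from Dvir, Gopi, Gu and Wigderson \cite{DGGW}.

\begin{define}[Spanoid, rank, $q$-LCS]
A {\em spanoid} $\cS$ on $[n]$ is a set of rules $(S,i)$, where $S\subseteq[n]$ and $i\in[n]$. Such a rule allows us to add $i$ to any set containing $S$. The least size of a set from which the rules generate $[n]$ is $\rank(\cS)$. We call $\cS$ a {\em $q$-LCS} (locally correctable spanoid) with error-tolerance $\delta$ if every $i$ has at least $\delta n$ rules $(S,i)$ whose sets $S$ are pairwise disjoint and of size $q$.
\end{define}

\begin{define}[Functional rank]
A code $C\subseteq\Sigma^n$ is {\em consistent} with $\cS$ if, for each rule $(S,i)$, any two codewords that agree on $S$ agree on $i$. Its {\em dimension} is $\log|C|/\log|\Sigma|$. The supremum of the dimensions of consistent codes, over all finite alphabets, is $\frank(\cS)$.
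\end{define}

A (zero-error) $q$-query LCC is a code consistent with some $q$-LCS. Since $\frank(\cS)\le\rank(\cS)$, a bound on the rank of $q$-LCSs is also a bound on the dimension of LCCs. The bound of Katz and Trevisan \cite{KT00}, in the refined form stated in \cite{IS18}, can be proved in this way. The main theorem of \cite{DGGW} shows that little more can.

\begin{thm}[The spanoid barrier \cite{DGGW}]\label{thm-old}
Fix $q\ge3$ and let $n$ be large.
\begin{itemize}
\item A random $q$-LCS with constant $\delta$ has rank $\Omega\big(n^{1-\frac1{q-1}}/\log n\big)$ with high probability.
\item Every $q$-LCS has rank $O\big(n\,(\delta n)^{-\frac1{q-1}}\log n\big)$.
\end{itemize}
\end{thm}

Better bounds are known for restricted codes. Over small alphabets they come from quantum and spectral arguments \cite{KdW04,AGKM23,BHKL25,JM25}. Binary linear 3-query LCCs are now known to have polylogarithmic dimension \cite{KM24,AG24}, and for linear 3-query LCCs over the reals there is a polynomial improvement \cite{DSW14}. We know of no polynomial improvement that holds for all codes over all alphabets.

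\subsection{Entropy arguments and copy rank}

Entropy is a natural tool when the alphabet is arbitrary. A {\em polymatroid} on a finite set $E$ is a monotone submodular function $f:2^E\to\mathbb R$ with $f(\es)=0$. These axioms are the Shannon inequalities. A polymatroid on $[n]$ is {\em consistent} with $\cS$ if $f(\{i\})\le1$ for all $i$ and $f(S\cup\{i\})=f(S)$ for all rules. If $X$ is uniform on a consistent code, then $f(A)=H(X_A)/\log|\Sigma|$ is a consistent polymatroid, and $f([n])$ is the dimension of the code. The maximum of $f([n])$ over consistent polymatroids is called $\LPentropy(\cS)$. It was shown in \cite{DGGW} that this can be polynomially smaller than the rank, and the authors asked whether it improves the KT bound.

Entropy obeys more than the Shannon inequalities. An {\em information inequality} on $v$ variables is an inequality $\sum_{A\subseteq[v]}c_AH(X_A)\ge0$ that holds for all finitely supported $X_1,\dots,X_v$. Zhang and Yeung \cite{ZY98} found one that fails for some polymatroids, and infinitely many more are now known \cite{Mat07a,DFZ11}. They do strengthen linear programs of the above kind \cite{ANS17,GR19,KuT26}. They are proved by introducing auxiliary random variables and applying the Shannon inequalities to the enlarged collection. The next definition lists the operations involved.

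\begin{define}[Closed class]\label{def-closed}
A class $\cP$ of polymatroids is {\em closed} if the following hold for every $f\in\cP$, with ground set $E$.
\begin{enumerate}
\item {\em (Grouping, conditioning, scaling.)} For all $Z,A_1,\dots,A_v\subseteq E$ and $\alpha>0$, the class contains the polymatroid $J\mapsto\alpha\big(f(Z\cup\bigcup_{j\in J}A_j)-f(Z)\big)$ on $[v]$.
\item {\em (Copying.)} Let $B\subseteq E$, and let $x\mapsto x'$ be a bijection from $E$ to a set $E'$ that fixes $B$ pointwise, with $E\cap E'=B$. The class contains a polymatroid $g$ on $E\cup E'$ with
$$g(A)=g(A')=f(A)\ \text{ for all }A\subseteq E,\qquad g(E\cup E')=2f(E)-f(B).$$
\item {\em (Hashing.)} For all $B\subseteq E$ and $\lambda\ge0$, the class contains the extension $g$ of $f$ by a new element $z$ given by $g(A\cup\{z\})=\min\{f(A)+\lambda,\ f(A\cup B)\}$ for $A\subseteq E$.
\end{enumerate}
\end{define}

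For random variables, copying means resampling everything conditioned on $X_B$, and hashing means adding a random hash of $X_B$ of length $\lambda$. The first of these is known as the {\em copy lemma}. According to the survey \cite{Csi25}, no other method is known to produce more inequalities than the iterated copy lemma, and it is open whether it produces all of them.

\begin{define}[Copy rank]
Let $\cI$ be a family of information inequalities. The {\em copy rank} $\crank_\cI(\cS)$ is the supremum of $f([n])$ over polymatroids $f$ that are consistent with $\cS$ and lie in a closed class all of whose members satisfy $\cI$. We write $\crank(\cS)$ when $\cI$ is empty.
\end{define}

Consider a proof that starts from the entropies of a random codeword and applies the three operations finitely many times. Suppose it uses only their defining equations, the Shannon inequalities, and inequalities from $\cI$. Every step of such a proof is valid in any closed class satisfying $\cI$, so the bound it proves is a bound on $\crank_\cI(\cS)$. Using Fact~\ref{fact-ae} below, we have
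\begin{equation}\label{eq-chain}
\frank(\cS)\le\crank_\cI(\cS)\le\crank(\cS)\le\LPentropy(\cS)\le\rank(\cS).
\end{equation}
We will use two families. Let $\cT_w$ consist of all information inequalities, on any number of variables, that have at most $w$ positive coefficients. Let $\cV_v$ consist of all information inequalities on at most $v$ variables. Note that $\cV_v\subseteq\cT_{2^v}$.

\subsection{A barrier for copy rank}

Our main theorem moves the lower bound of Theorem~\ref{thm-old} from the last term of \eqref{eq-chain} to the second.

\begin{thm}[$q$-LCSs with high copy rank]\label{thm-main}
There is an absolute constant $c>0$ such that, for all integers $q\ge3$, $w\ge1$ and $1\le T\le (n-1)/q$, some $q$-LCS $\cS$ on $[n]$ with error-tolerance $\delta=T/n$ has
$$\crank_{\cT_w}(\cS)\ \ge\ \frac cw\cdot n\,T^{-\frac1{q-1}}\cdot\min\Big\{1,\frac{q^2}{\log(2T)}\Big\}.$$
\end{thm}

\begin{cor}[Constant $q$]\label{cor-main}
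Fix $q\ge3$ and $0<\delta<1/q$. For all large $n$ there is a $q$-LCS $\cS$ with error-tolerance $\delta$ such that
\begin{itemize}
\item $\crank(\cS)=\Omega\big(n^{1-\frac1{q-1}}/\log n\big)$, and
\item $\crank_{\cV_v}(\cS)=\Omega\big(2^{-v}\,n^{1-\frac1{q-1}}/\log n\big)$ for every $v$.
\end{itemize}
\end{cor}

So unlimited use of the copy lemma gains at most a factor $O(\log^2n)$ over the upper bound of Theorem~\ref{thm-old}. Adding all inequalities on $o(\log n)$ variables, applied to the auxiliary variables as well as the original ones, gains at most $n^{o(1)}$.

Theorem~\ref{thm-main} also allows $q$ to grow. The random ordering argument of Tamo and Barg \cite{TB14} gives $\rank(\cS)\le nT^{-1/q}$, so for $w=1$ and $q^2\ge\log(2T)$ the theorem is tight up to an absolute constant. In particular, copy rank $\Omega(n)$ is attained with $q=O(\log n)$ and $\delta=\Omega(1/q)$.

The only property of $\cS$ that we need is that small sets contain few rules. Let $H$ be a hypergraph on $[n]$, with nonempty and possibly repeated edges, and let $e_H(B)$ count the edges contained in $B$. For $0<\eta\le1$ and $K\le n$, call $H$ {\em $(K,\eta)$-sparse} if $e_H(B)\le(1-\eta)|B|$ whenever $|B|\le K$.

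\begin{thm}[Matroids from sparse hypergraphs]\label{thm-sparse}
Let $H$ be $(K,\eta)$-sparse, and let $k,w$ be positive integers with $k\le\eta K/(w+3)$. Then there is a matroid of rank $k$ on $[n]$, with rank function $r$, such that:
\begin{enumerate}
\item $r(F)=r(F\setminus\{i\})$ for every edge $F$ and every $i\in F$;
\item $r$ lies in a closed class all of whose members satisfy $\cT_w$.
\end{enumerate}
\end{thm}

One would most like to have the bound of Theorem~\ref{thm-main}, without the factor $1/w$, for $\frank$ itself. That would show that the KT bound is tight up to logarithmic factors for actual codes over large alphabets. We neither prove nor disprove this. Our last result shows that a barrier for $O(q\log n)$ variables would already be equivalent to it.

\begin{thm}[Logarithmically many variables suffice]\label{thm-complete}
Let $\cS$ be a spanoid on $[n]$ with at most $n^2$ rules $(S,i)$, each with $|S|\le q$. If $v\ge4(q+1)(\lceil3\log n\rceil+2)+1$, then $\crank_{\cV_v}(\cS)=\frank(\cS)$.
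\end{thm}

\subsection{Related work and the idea of the proof}

Limits of information inequalities have been studied in secret sharing. Csirmaz \cite{Csi97} treated the Shannon inequalities, and Beimel and Orlov \cite{BO11} and Mart\'in, Padr\'o and Yang \cite{MPY16} treated inequalities on a bounded number of variables. The iterated copy lemma has no such bound. The study of polymatroids that admit copies was started by Mat\'u\v s \cite{Mat07c}, under the name self-adhesivity.

Our starting point is Hrushovski's construction in model theory \cite{Hru93}. It gives a set $B$ the weight $|B|-e_H(B)$, and defines the rank of a set as the least weight of a superset. Two such structures can be glued freely along a set whose weight equals its rank, and this produces copies. The resulting matroids are the strict gammoids of Mason \cite{Mas72}, as shown by Evans \cite{Eva11}; see \cite{Ola14} for bounded versions of their defining property. The construction requires all weights to be nonnegative. This fails badly for a $q$-LCS, which has $\delta n^2$ rules on $n$ points.

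To repair it we add one object that stands for a whole codeword, with a weight that brings the total to $k$. We then minimize only over sets that either contain a codeword or meet it in few coordinates. For a single codeword this gives a matroid directly, and so settles the case of $\LPentropy$. The difficulty comes from copying. After many copies there are arbitrarily many overlapping codewords. Adding one to a set can force us to add others, and a codeword added late may meet the current set in far more than $K$ coordinates, where sparsity says nothing.

We handle this with an invariant: in any collection of codewords, the total overlap is $O(k/\eta)$ per codeword. It lets us reorder the added codewords so that each meets its predecessors in few coordinates. The same estimate shows that the invariant survives gluing {\em with the same constant}, which is why the number of copies does not matter.

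\subsection{Organization}

Section~\ref{sec-prelim} collects facts about polymatroids. Section~\ref{sec-complex} defines the structures just described and their dimension functions. Section~\ref{sec-closed} shows that these form a closed class and proves Theorem~\ref{thm-sparse}. Section~\ref{sec-random} applies it to random spanoids, which gives Theorem~\ref{thm-main}. Theorem~\ref{thm-complete} is proved in Section~\ref{sec-frank}.

\section{Preliminaries on polymatroids}\label{sec-prelim}

We write $f(A|B)=f(A\cup B)-f(B)$ and $I(A:B)=f(A)+f(B)-f(A\cup B)$, and we omit braces around single elements. We say that $B$ {\em determines} $A$ if $f(A|B)=0$. A polymatroid is {\em almost entropic} if it is a limit of positive multiples of functions $A\mapsto H(X_A)$.

\begin{fact}[\cite{ZY98,Mat07b,MC16}; see \cite{Csi25}]\label{fact-ae}
The almost entropic polymatroids form a closed class. Those on a given ground set form a closed convex cone, so they are exactly the polymatroids that satisfy all information inequalities.
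\end{fact}

\subsection{The Ahlswede--K\"orner lemma}

This lemma, used in \cite{MMRV02} to derive non-Shannon inequalities, is available in every closed class. Its relation to copying is due to Kaced \cite{Kac13}; see also \cite{Csi25}.

\begin{claim}\label{cla-AK}
Let $f$ be a member of a closed class, with ground set $E$, and let $B,Y\subseteq E$. The class contains an extension $g$ of $f$ by an element $z$ with $g(z)=I(B:Y)$ and $I(A:z)=I(A:Y)$ for all $A\subseteq B$.
\end{claim}
\begin{proof}
Let $g_0$ be a copy of $f$ over $B$, and put $\lambda=f(Y|B)$. Since $E$ and $E'$ are independent given $B$, every $A\subseteq E$ has $g_0(Y'|A)\ge g_0(Y'|E)=\lambda$. Add a hash $y$ of $Y'$ of length $\lambda$. Then $A\cup y$ has value $f(A)+\lambda$, and $Y'$ determines $y$. Now condition on $y$ and group $Y'$ into one element $z$. The result extends $f$, and $g(A\cup z)=f(A\cup Y)-\lambda$ for $A\subseteq B$. Both identities follow.
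\end{proof}

\subsection{Polymatroids from weighted posets}

A {\em down-set} of a poset is a subset that contains everything below each of its elements. The weight of a set is the sum of the weights of its elements. The next lemma is a version of the representability of strict gammoids \cite{Mas72}.

\begin{lem}\label{lem-linear}
Let $\Lambda$ be a finite poset with real weights $\nu$. For $X\subseteq\Lambda$, let $m(X)$ be the least weight of a down-set containing $X$. Then $X\mapsto m(X)-m(\es)$ is almost entropic.
\end{lem}
\begin{proof}
The function is continuous and positively homogeneous in $\nu$, so we may assume that the weights are integers. For each $\tau$ with $\nu(\tau)>0$, take $\nu(\tau)$ basis vectors with label $\tau$. Let $Y$ be the set of all basis vectors, and let $Y_X$ be those whose label is at most some element of $X$. For each $\tau$ with $\nu(\tau)<0$, take $|\nu(\tau)|$ relations with label $\tau$, each a generic linear combination of $Y_{\{\tau\}}$ over a large finite field. Let $R$ be the set of relations, and let $R(Y')$ be those supported in $Y'\subseteq Y$.

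We first check that
$$m(X)=\min_{Y'\supseteq Y_X}\big(|Y'|-|R(Y')|\big).$$
If $G\supseteq X$ is a down-set, then $Y'=Y_G$ gives a value of at most $\nu(G)$. Conversely, given $Y'\supseteq Y_X$, the set $G=\{\tau:Y_{\{\tau\}}\subseteq Y'\}$ is a down-set containing $X$. The basis vectors labelled in $G$ lie in $Y'$, and the relations labelled in $G$ are exactly $R(Y')$. Hence $\nu(G)\le|Y'|-|R(Y')|$.

Let $W$ be the span of $Y$ modulo $R$, and let $W_X\subseteq W$ be spanned by the image of $Y_X$. By the Frobenius--K\"onig theorem, the rank of a matrix with generic nonzero entries is the least number of rows and columns covering those entries. So the relations, restricted to the coordinates $Y\setminus Y_X$, have rank
$$\min_{Y'\supseteq Y_X}\big(|Y'\setminus Y_X|+|R|-|R(Y')|\big)=|R|-|Y_X|+m(X).$$
Thus $\dim(W/W_X)=|Y|-|R|-m(X)$, and so $\dim W_X=m(X)-m(\es)$. Finally, $W_X=\sum_{\tau\in X}W_{\{\tau\}}$. The restrictions of a uniformly random linear functional on $W$ to the spaces $W_{\{\tau\}}$ therefore have joint entropies proportional to $\dim W_X$.
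\end{proof}

\section{Complexes of codewords}\label{sec-complex}

In this section and the next we fix $H,K,\eta,k,w$ as in Theorem~\ref{thm-sparse}, and set
$$t=k/\eta,\qquad s=(w+1)t.$$
Then $1\le t<n$, $\ s\ge2t$ and $s+2t\le K$.

\subsection{Good complexes}

A single codeword is modelled by the following weighted poset $\Delta$. Its minimal elements are the $n$ vertices of $H$, each of weight $1$. Each edge of $H$ is an element of weight $-1$ that lies above its vertices. One further element lies above all the others, and its weight is chosen so that the total weight of $\Delta$ is $k$.

\begin{define}[Complex]
A {\em complex} is a finite poset $P$ with real weights $\mu$ and a set of distinguished elements, called {\em words}. For each word $u$, the set $[u]=\{p:p\le u\}$ is required to be isomorphic to $\Delta$ as a weighted poset.
\end{define}

We write $V(u)$ for the $n$ minimal elements of $[u]$. For a set $U$ of words, $[U]$ and $V(U)$ are the corresponding unions. No word lies below another, since all the sets $[u]$ have the same size. Also $V(u)\cap[U]=V(u)\cap V(U)$, since the elements of $V(u)$ are minimal in $P$. The sparsity of $H$ is used only in the following form: for a down-set $D$ and a word $u\notin D$,
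\begin{equation}\label{eq-sparse}
|V(u)\cap D|\le K\quad\Longrightarrow\quad\mu([u]\cap D)\ge\eta\,|V(u)\cap D|.
\end{equation}
Indeed, $[u]\cap D$ consists of the vertices $V(u)\cap D$ and some of the edges that they contain.

\begin{define}[Thin sets, overlap]
A down-set $D$ is {\em $a$-thin} if $|V(u)\cap D|\le a$ for every word $u\notin D$. It is {\em thin} if it is $t$-thin. The {\em overlap} of a set $U$ of words over a down-set $D$ is
$$\ov(U|D)=n|U|-|V(U)\setminus D|.$$
\end{define}

The sets $\es$ and $P$ are thin. The intersection of two thin sets is thin, and their union is $2t$-thin, hence $s$-thin. For {\em any} ordering $u_1,\dots,u_p$ of $U$, counting the new vertices of each word gives
\begin{equation}\label{eq-order}
\ov(U|D)=\sum_{j=1}^p\big|V(u_j)\cap\big(D\cup[u_1]\cup\dots\cup[u_{j-1}]\big)\big|.
\end{equation}

\begin{define}[Good complex, dimension]
A complex $P$ is {\em good} if
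\begin{enumerate}
\item[(G1)] $\mu(D)\ge0$ for every thin set $D$, and
\item[(G2)] $\ov(U|\es)\le t|U|$ for every set $U$ of words.
\end{enumerate}
The {\em dimension} of a subset $X\subseteq P$ is $d_P(X)=\min\{\mu(D):D\supseteq X,\ D\text{ thin}\}$.
\end{define}

\subsection{The completion lemma}

We now bound the cost of enlarging a set to a thin one. The first step turns (G2) into a convenient ordering of the words.

\begin{claim}\label{cla-order}
In a good complex, every set $U$ of words has an ordering in which each word shares at most $2t$ vertices with the union of its predecessors.
\end{claim}
\begin{proof}
For $x\in V(U)$, let $a_x$ be the number of words of $U$ above $x$. Then
$$\sum_{x:\,a_x\ge2}a_x\le2\sum_x(a_x-1)=2\,\ov(U|\es)\le2t|U|.$$
So if $U$ is nonempty, one of its words shares at most $2t$ vertices with the union of the others. Put it last, and order the rest by induction.
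\end{proof}

\begin{lem}[Completion]\label{lem-complete}
Let $D$ be an $s$-thin set in a good complex, and let $U$ be a set of words outside $D$. Then there is a thin set $D^*\supseteq D$ with
$$\mu(D^*)\le\mu(D)+\eta\big(t|U|-\ov(U|D)\big).$$
\end{lem}
\begin{proof}
If $D\cup[U]$ is not thin, then some word outside it has more than $t$ vertices in it. Add this word to $U$. By \eqref{eq-order}, the quantity $t|U|-\ov(U|D)$ decreases. Repeating, we may assume that $D^*=D\cup[U]$ is thin.

Now forget the order in which words were added, and order $U$ as $u_1,\dots,u_p$ using Claim~\ref{cla-order}. Put $D_j=D\cup[u_1]\cup\dots\cup[u_j]$ and $b_j=|V(u_j)\cap D_{j-1}|$. We have $u_j\notin D_{j-1}$ and $b_j\le s+2t\le K$. So \eqref{eq-sparse} gives
$$\mu(D_j)-\mu(D_{j-1})=k-\mu([u_j]\cap D_{j-1})\le\eta(t-b_j).$$
Sum over $j$. By \eqref{eq-order}, $\sum_jb_j=\ov(U|D)$, and the lemma follows.
\end{proof}

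\begin{cor}\label{cor-poly}
If $P$ is good, then $\mu(D)\ge d_P(D)$ for every $s$-thin set $D$, and $d_P$ is a polymatroid.
\end{cor}
\begin{proof}
The first statement is Lemma~\ref{lem-complete} with $U=\es$. The function $d_P$ is monotone by definition, and $d_P(\es)=0$ by (G1). Let $D_1,D_2$ be thin sets attaining $d_P(X_1)$ and $d_P(X_2)$. Their union and intersection are $s$-thin, so
$$d_P(X_1)+d_P(X_2)=\mu(D_1\cup D_2)+\mu(D_1\cap D_2)\ge d_P(X_1\cup X_2)+d_P(X_1\cap X_2).\qedhere$$
\end{proof}

\subsection{The matroid}

\begin{claim}\label{cla-matroid}
The complex $\Delta$, with its top element as the only word, is good. The restriction $r$ of $d_\Delta$ to subsets of $[n]$ is the rank function of a matroid of rank $k$. It satisfies $r(F)=r(F\setminus\{i\})$ for every edge $F$ and every $i\in F$.
\end{claim}
\begin{proof}
A thin set is either $\Delta$, which has weight $k$, or has at most $t$ vertices. So (G1) follows from \eqref{eq-sparse}, and (G2) is trivial. The polymatroid $r$ takes integer values. Single vertices are thin, so $r(\{i\})\le1$ and $r$ is a matroid rank function. Since $n>t$, we have $r([n])=k$.

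Let $D$ be a thin set attaining $r(F\setminus\{i\})$. If $i\in D$, we are done. Otherwise the edge element $F$ is not in $D$ either. Adding both $i$ and this element gives a down-set of the same weight. It is $(t+1)$-thin, hence $s$-thin, and Corollary~\ref{cor-poly} gives $r(F)\le\mu(D)$.
\end{proof}

\section{A closed class of polymatroids}\label{sec-closed}

Here we show that dimension functions of good complexes can be copied and hashed, and that on any $w+1$ sets they agree with an almost entropic polymatroid.

\subsection{Copying}

\begin{lem}[Gluing]\label{lem-glue}
Let $P$ be a good complex and let $Y\subseteq P$. There are a good complex $Q\supseteq P$ and a map $p\mapsto p'$ from $P$ to $Q$, fixing $Y$ pointwise, such that
\begin{enumerate}
\item $d_Q(X)=d_Q(X')=d_P(X)$ for all $X\subseteq P$;
\item $d_Q(X\cup X')=2d_P(X)-d_P(Y)$ whenever $Y\subseteq X\subseteq P$.
\end{enumerate}
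\end{lem}
\begin{proof}
Choose a thin set $C\supseteq Y$ with $\mu(C)=d_P(Y)$. Then also $d_P(C)=\mu(C)$. This minimality has two consequences.

\begin{claim}\label{cla-base}
(a) Every thin $D\subseteq P$ has $\mu(D\setminus C)\ge0$. (b) Every set $U$ of words in $P\setminus C$ has $|V(U)\setminus C|\ge(n-t)|U|$.
\end{claim}
\begin{proof}
(a) The set $D\cup C$ is $s$-thin, so $\mu(D\cup C)\ge d_P(C)=\mu(C)$ by Corollary~\ref{cor-poly}.

(b) Apply Lemma~\ref{lem-complete} to $C$ and $U$. The resulting thin set contains $C$, so its weight is at least $\mu(C)$. Hence $\ov(U|C)\le t|U|$.
\end{proof}

Let $P'$ be an isomorphic copy of $P$, with $P\cap P'=C$ and $p'=p$ for $p\in C$. Let $Q=P\cup P'$, with the weights, words and order relations of both parts. Because $C$ is a down-set of each part, the union of the two orders is a partial order in which $P$ and $P'$ are down-sets. So $Q$ is a complex.

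To verify (G2), split a set $U$ of words into $U_0\subseteq C$, $U_1\subseteq P\setminus C$ and $U_2\subseteq P'\setminus C$. The sets $V(U_0)$, $V(U_1)\setminus C$ and $V(U_2)\setminus C$ are disjoint. Property (G2) of $P$ and Claim~\ref{cla-base}(b) now give $|V(U)|\ge(n-t)|U|$, as required.

Next let $D$ be thin in $Q$. Then $D\cap P$ is thin in $P$, and $D\cap P'$ is thin in $P'$. By Claim~\ref{cla-base}(a), applied in $P'$,
$$\mu(D)=\mu(D\cap P)+\mu\big((D\cap P')\setminus C\big)\ge\mu(D\cap P).$$
This proves (G1) for $Q$, and it shows that $d_Q(X)\ge d_P(X)$ for $X\subseteq P$. Conversely, a thin set $D$ of $P$ is thin in $Q$, because a word $u\in P'\setminus C$ has $|V(u)\cap D|\le|V(u)\cap C|\le t$. So $d_Q(X)=d_P(X)$, and item 1 follows by symmetry.

In item 2, the left side is at most the right side by submodularity, since $Y\subseteq X\cap X'$. For the other direction, $Y$ determines $C$, and so $d_Q(X\cup X')=d_Q(X\cup X'\cup C)$. Every thin $D\supseteq X\cup X'\cup C$ has
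$$\mu(D)=\mu(D\cap P)+\mu(D\cap P')-\mu(C)\ge2d_P(X)-d_P(Y).\qedhere$$
\end{proof}

\subsection{Hashing}

\begin{lem}\label{lem-hash}
Let $P$ be a good complex, $Y\subseteq P$ and $\lambda\ge0$. There are a good complex $Q\supseteq P$ and an element $z\in Q$ such that, for all $X\subseteq P$,
$$d_Q(X)=d_P(X),\qquad d_Q(X\cup\{z\})=\min\{d_P(X)+\lambda,\ d_P(X\cup Y)\}.$$
\end{lem}
\begin{proof}
Add a minimal element $z$ of weight $\lambda$. Add an element $z^*$ of weight $-\lambda$ that lies above $z$ and above the down-set generated by $Y$. The words are unchanged, so (G2) holds. The thin sets of $Q$ are the sets $D$, $D\cup\{z\}$ and, when $Y\subseteq D$, also $D\cup\{z,z^*\}$, where $D$ is thin in $P$. Their weights are $\mu(D)$, $\mu(D)+\lambda$ and $\mu(D)$. This gives (G1) and both formulas.
\end{proof}

\subsection{Inequalities with few terms}

\begin{lem}\label{lem-local}
Let $P$ be a good complex and let $X_0,\dots,X_w\subseteq P$. There is an almost entropic polymatroid $h$ on $P$ such that $h(X)\ge d_P(X)$ for all $X$, with equality at $X_0,\dots,X_w$.
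\end{lem}
\begin{proof}
Choose thin sets $C_j\supseteq X_j$ with $\mu(C_j)=d_P(X_j)$. Let $\Lambda$ be the poset of subsets of $\{0,\dots,w\}$. Define $\sigma:P\to\Lambda$ by $\sigma(p)=\{j:p\notin C_j\}$. This map is order preserving, since each $C_j$ is a down-set. Give $\tau\in\Lambda$ the weight $\nu(\tau)=\mu(\sigma^{-1}(\tau))$, and let $m$ be as in Lemma~\ref{lem-linear}.

We claim that $D=\sigma^{-1}(G)$ is $s$-thin for every down-set $G$ of $\Lambda$. It is certainly a down-set. Let $u\notin D$ be a word and let $x\in V(u)\cap D$. Then $\sigma(x)\subsetneq\sigma(u)$, so there is a $j$ with $x\in C_j$ and $u\notin C_j$. Since $C_j$ is thin, each $j$ accounts for at most $t$ such vertices $x$. This proves the claim.

Put $h(X)=m(\sigma(X))$. If $G\supseteq\sigma(X)$ is a down-set, then the claim and Corollary~\ref{cor-poly} give $\nu(G)=\mu(\sigma^{-1}(G))\ge d_P(X)$. Hence $h\ge d_P$, and in particular $m(\es)=0$. By Lemma~\ref{lem-linear}, $h$ is almost entropic. Finally, the down-set $\{\tau:j\notin\tau\}$ contains $\sigma(X_j)$ and has preimage $C_j$. So $h(X_j)\le\mu(C_j)=d_P(X_j)$.
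\end{proof}

\subsection{Proof of Theorem~\ref{thm-sparse}}

\begin{proof}
Let $\cP$ be the class of all polymatroids of the form
$$f(A)=\alpha\big(d_P(Z\cup\phi(A))-d_P(Z)\big),\qquad A\subseteq E.$$
Here $P$ is a good complex, $Z\subseteq P$, $\alpha>0$, the map $\phi$ assigns a subset of $P$ to each element of $E$, and $\phi(A)=\bigcup_{x\in A}\phi(x)$. This class contains the matroid of Claim~\ref{cla-matroid}. It is closed under grouping, conditioning and scaling by its definition. In the remaining checks we may therefore take $\alpha=1$.

To copy $f$ over $B$, apply Lemma~\ref{lem-glue} with $Y=Z\cup\phi(B)$, and set $\phi(x')=\phi(x)'$. This is well defined on $B$, and $Z'=Z$. Let $g$ be the member of $\cP$ on $E\cup E'$ given by $Q,Z,\phi$. Item 1 of the lemma gives $g(A)=g(A')=f(A)$. Item 2, with $X=Z\cup\phi(E)$, gives $g(E\cup E')=2f(E)-f(B)$.

To hash $B$, apply Lemma~\ref{lem-hash} with $Y=\phi(B)$, and send the new element to $\{z\}$. Thus $\cP$ is closed.

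Finally, take an information inequality on $E$ whose coefficients $c_A$ are nonpositive except possibly at $A_1,\dots,A_w$. Apply Lemma~\ref{lem-local} with $X_0=Z$ and $X_j=Z\cup\phi(A_j)$. The polymatroid $g(A)=h(Z\cup\phi(A))-h(Z)$ is almost entropic by Fact~\ref{fact-ae}. It satisfies $g\ge f$, with equality at each $A_j$. Therefore $\sum_Ac_Af(A)\ge\sum_Ac_Ag(A)\ge0$.
\end{proof}

The polymatroid $g$ in the last step is a limit of scaled dimension functions of subspace arrangements. So the members of $\cP$ also satisfy every inequality with at most $w$ positive coefficients that is valid only for subspaces, such as Ingleton's inequality when $w\ge5$.

\section{Constructing $q$-LCSs with high copy rank}\label{sec-random}

It remains to find a $q$-LCS whose rules form a sparse hypergraph. As in \cite{DGGW}, we choose the matchings at random and take a union bound. Independently for each $i\in[n]$, let $S_{i,1},\dots,S_{i,T}$ be a uniformly random sequence of disjoint $q$-subsets of $[n]\setminus\{i\}$. Let $\cS$ have the rules $(S_{i,j},i)$, and let $H$ have the $nT$ edges $S_{i,j}\cup\{i\}$. Set
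$$\eta=\min\Big\{\frac12,\ \frac{(q-1)^2}{4\ln(1000T)}\Big\},\qquad\gamma=q-1-2\eta,\qquad K=n\,(1000T)^{-1/\gamma}.$$
Since $q\ge3$, we have $\gamma\ge(q-1)/2\ge1$.

\begin{lem}[Random $q$-LCSs are sparse]\label{lem-random}
We have $K\ge\frac1{90}\,nT^{-1/(q-1)}$. If $K\ge1$, then $H$ is $(K,\eta)$-sparse with probability at least $1-\frac1{2\sqrt K}$.
\end{lem}
\begin{proof}
First,
$$\frac1\gamma-\frac1{q-1}=\frac{2\eta}{\gamma(q-1)}\le\frac{4\eta}{(q-1)^2}\le\frac1{\ln(1000T)}.$$
So $K\ge e^{-1}n(1000T)^{-1/(q-1)}$. The first statement follows from $e\sqrt{1000}<90$.

Fix a set $B$ of size $b$, where $1\le b\le K$. Put $x=b/n$ and $\ell=\lceil(1-\eta)b\rceil\ge b/2$. If $B$ violates sparsity, then there are $\ell$ pairs $(i,j)\in B\times[T]$ with $S_{i,j}\subseteq B$. For a fixed $i\in B$, the union of $a$ specified sets $S_{i,j}$ is a uniform $qa$-subset of $[n]\setminus\{i\}$. It lies in $B$ with probability at most $\big(\frac{b-1}{n-1}\big)^{qa}\le x^{qa}$. Different values of $i$ are independent. So $B$ violates sparsity with probability at most
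$$\binom{bT}{\ell}x^{q\ell}\le(6Tx^q)^\ell\le\Big(x^{1+2\eta}\cdot\frac{6b}{1000K}\Big)^\ell\le x^b\Big(\frac{6b}{1000K}\Big)^{b/2}.$$
The second inequality uses $1000Tx^\gamma=(b/K)^\gamma\le b/K$, and the third uses $(1+2\eta)(1-\eta)\ge1$. There are at most $(e/x)^b$ sets of size $b$, and $6e^2/1000<1/16$. The total failure probability is thus at most
$$\sum_{1\le b\le K}\Big(\frac b{16K}\Big)^{b/2}\le\frac1{\sqrt K}\sum_{b\ge1}b\,4^{-b}<\frac1{2\sqrt K}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}]
Fix an outcome for which $H$ is $(K,\eta)$-sparse; if $K<1$, every outcome is. Put $k=\lfloor\eta K/(w+3)\rfloor$. If $k\ge1$, then the matroid of Theorem~\ref{thm-sparse} is consistent with $\cS$, and so $\crank_{\cT_w}(\cS)\ge k$. In all cases the repetition code gives $\crank_{\cT_w}(\cS)\ge1$. Hence
$$\crank_{\cT_w}(\cS)\ge\frac{\eta K}{2(w+3)}\ge\frac{\eta}{720w}\cdot nT^{-\frac1{q-1}}.$$
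Since $\eta=\Omega(\min\{1,q^2/\log(2T)\})$ with an absolute constant, this proves the theorem. The spanoid does not depend on $w$. The corollary follows by taking $T=\lceil\delta n\rceil$, with $w=1$ and $w=2^v$.
\end{proof}

\section{Functional rank vs.\ copy rank}\label{sec-frank}

We now prove Theorem~\ref{thm-complete}. The plan is to encode a consistent polymatroid in $O(q\log n)$ variables by secret sharing. The encoding must be almost entropic, and we then recover the coordinates from it without leaving the almost entropic class.

\subsection{From almost entropic polymatroids to codes}

The following lemma is due to Kupavskii and Terekhov \cite{KuT26}, who state it for closure systems. We include a short proof.

\begin{lem}\label{lem-code}
If $f$ is almost entropic and consistent with $\cS$, then $\frank(\cS)\ge f([n])$.
\end{lem}
\begin{proof}
Let $\eps>0$. Choose $L>0$ and a random vector $X$ with rational probabilities such that $|H(X_A)-Lf(A)|\le\eps L$ for all $A$. Let $M$ be a large multiple of the denominators. Consider all $M\times n$ arrays whose rows have exactly the distribution of $X$, and view them as codewords whose symbols are the columns. The projection of this code to $A$ has size $2^{M(H(X_A)+o(1))}$.

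Fix a rule $(S,i)$. By symmetry under row permutations, each value on $S$ has the same number of extensions to $S\cup\{i\}$, and this number is at most $2^{3\eps LM}$. Number the extensions of each value. Every codeword now receives one number for each rule. Keep only the codewords with the most frequent list of numbers. The resulting code is consistent with $\cS$, and each of its coordinates takes at most $2^{(1+2\eps)LM}$ values. Its dimension is at least $\big(f([n])-(3|\cS|+2)\eps\big)/(1+2\eps)$. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-complete}}

\begin{proof}
Let $f$ be consistent with $\cS$ and lie in a closed class $\cP$ satisfying $\cV_v$. By \eqref{eq-chain} and Lemma~\ref{lem-code}, it is enough to find an almost entropic $f^*$ that agrees with $f$ on $[n]$, on singletons, and on the sets $S$ and $S\cup\{i\}$ for all rules. Call these sets {\em special}.

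Put $\ell=\lceil3\log n\rceil+2$ and $N=2(q+1)$. Given maps $c_1,\dots,c_\ell:[n]\to[N]$, define
$$J(a)=\{(j,c_j(a)):j\in[\ell]\},\qquad\beta(J)=\{a\in[n]:J(a)\subseteq J\}\quad\text{for }J\subseteq[\ell]\times[N].$$
Choose the maps at random. If $|A|\le q+1$ and $b\notin A$, then $b\in\beta(\bigcup_{a\in A}J(a))$ with probability at most $2^{-\ell}\le1/(4n^3)$. There are at most $3n^3$ such pairs $(A,b)$ with $A$ special. So we can fix the maps so that $A=\beta(\bigcup_{a\in A}J(a))$ for every special set $A$.

\medskip\noindent{\bf Encoding.} We split each $a\in[n]$ in turn into shares $r_{a,1},\dots,r_{a,\ell}$, staying inside $\cP$. Put $\lambda=f(a)$. The first $\ell-1$ shares are new independent elements of value $\lambda$, each obtained by copying over $\es$ and keeping only the copy of $a$. The last share is a hash of length $\lambda$ of $a$ together with these elements. Let $g$ denote the extended polymatroid, let $A$ be any set of earlier elements, and let $R$ be a set of shares of $a$. The hashing formula gives
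$$g(A\cup R)=g(A)+\lambda|R|\ \text{ if }|R|<\ell,\qquad g(A\cup R)=g(A\cup a)+\lambda(\ell-1)\ \text{ if }|R|=\ell.$$
For an arbitrary set $R$ of shares, let $\full(R)$ be the set of $a$ with all their shares in $R$. After all $n$ steps we have, for $A\subseteq[n]$,
\begin{equation}\label{eq-shares}
g(A\cup R)=f(A\cup\full(R))+\sum_{r_{a,j}\in R}f(a)-\sum_{a\in\full(R)}f(a).
\end{equation}

Now copy $g$ over $[n]$, and form the groups
$$x=[n],\qquad y_{j,p}=\{r_{a,j}:c_j(a)=p\},\qquad y'_{j,p}=\{r'_{a,j}:c_j(a)=p\}.$$
This gives a polymatroid $h\in\cP$ on $2\ell N+1\le v$ elements. It is almost entropic by Fact~\ref{fact-ae}. Write $y_J=\{y_{j,p}:(j,p)\in J\}$ and
$$\kappa(J)=\sum_{a\in[n]}|J(a)\cap J|\,f(a)-\sum_{a\in\beta(J)}f(a).$$
By \eqref{eq-shares},
\begin{equation}\label{eq-h}
h(y_J)=f(\beta(J))+\kappa(J),\qquad h(y_J|x)=\kappa(J).
\end{equation}
Moreover, for each $a$,
\begin{equation}\label{eq-mutual}
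I\big(x\cup y_{J(a)}:y'_{J(a)}\big)=I\big(x:y'_{J(a)}\big)=I\big(y_{J(a)}:y'_{J(a)}\big)=f(a).
\end{equation}
The first two terms are equal because the two copies are independent given $x$, and the second is $f(a)$ by \eqref{eq-h}. The third is at most the first. It is at least $f(a)$ because, before grouping, both of its arguments determine $a$.

\medskip\noindent{\bf Decoding.} We extract the common information in \eqref{eq-mutual} as in \cite{MMRV02}. For each $a$, apply Claim~\ref{cla-AK} in the almost entropic class, with $B=x\cup y_{J(a)}$ and $Y=y'_{J(a)}$. This extends $h$ by elements $z_1,\dots,z_n$. By \eqref{eq-mutual}, $h(z_a)=f(a)$, and each of $x$ and $y_{J(a)}$ determines $z_a$. Put $f^*(A)=h(z_A)$, which is almost entropic.

\begin{claim}
For every $J$ we have $h(y_J|z_{\beta(J)})=\kappa(J)$.
\end{claim}
\begin{proof}
Since $x$ determines every $z_a$, we have $h(y_J|z_A)\ge h(y_J|x)=\kappa(J)$ for all $J$ and $A$. We prove the reverse inequality for $A=\beta(J)$ by induction on $|J|$.

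Suppose first that the elements of $J$ have distinct first coordinates. Then either $\beta(J)=\es$, or $J=J(a)$ and $\beta(J)=\{a\}$ for some $a$. In both cases the claim follows from \eqref{eq-h}.

Otherwise, take two elements of $J$ with the same first coordinate. Let $J_1$ and $J_2$ be obtained by deleting one or the other. No $J(a)$ contains both elements, so $\beta(J)=\beta(J_1)\cup\beta(J_2)$. Also $\beta(J_1\cap J_2)=\beta(J_1)\cap\beta(J_2)$. Hence $\kappa(J)=\kappa(J_1)+\kappa(J_2)-\kappa(J_1\cap J_2)$. With $A=\beta(J)$, submodularity gives
$$h(y_J|z_A)\le h(y_{J_1}|z_A)+h(y_{J_2}|z_A)-h(y_{J_1\cap J_2}|z_A).$$
The first two terms on the right are at most $\kappa(J_1)$ and $\kappa(J_2)$, by induction and because $A$ contains $\beta(J_1)$ and $\beta(J_2)$. The subtracted term is at least $\kappa(J_1\cap J_2)$.
\end{proof}

Since $y_J$ determines $z_{\beta(J)}$, the claim and \eqref{eq-h} give
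$$f^*(\beta(J))=h(y_J)-h(y_J|z_{\beta(J)})=f(\beta(J)).$$
So $f^*$ agrees with $f$ on every special set.
\end{proof}

\section{Conclusion and open problems}

A polynomial improvement of the KT bound for all alphabets would need an information inequality that the iterated copy lemma cannot prove. Indeed, if the matroids of Section~\ref{sec-random} satisfy every information inequality, then Lemma~\ref{lem-code} turns them into $q$-query LCCs of dimension $\Omega(n^{1-1/(q-1)}/\log n)$. If they do not, then a valid inequality fails in a closed class. We end with three questions.

\begin{enumerate}
\item Which of these two alternatives holds? The first would give constant-query LCCs of polynomial length over large alphabets. The second would show that the copy lemma is incomplete.
\item Subspace arrangements allow a further operation: one may add the intersection of two subspaces as a new variable. Does the barrier survive unlimited use of this operation?
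\item Theorem~\ref{thm-sparse} applies to any sparse hypergraph. Can one construct explicitly a $q$-LCS, with constant $q$ and $\delta$, whose rules are $(n^{\Omega(1)},\Omega(1))$-sparse?
\end{enumerate}

\end{document}
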